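\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\nc}{\mathrm{n}}
\newcommand{\osc}{\operatorname{osc}}

\title[Local times for controlled c\`adl\`ag paths]{Local times for all paths controlled\\ by a c\`adl\`ag semimartingale}
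\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a c\`adl\`ag path $x$ in $\R^d$ we attach the class of real paths that can be approximated within $\eps$ by piecewise affine functions of $x$ with $O(\eps^{-r})$ pieces, for some $r<2$. The class contains all controlled rough paths. For almost every sample path $x$ of an arbitrary semimartingale, we prove that it is closed under pathwise It\^o integration and under all convex functions of any number of variables. We further prove that every one of its members has a local time and satisfies a Tanaka--Meyer formula. This local time is at once an occupation density, a limit of discrete local times and a limit of normalised numbers of interval crossings, and it depends continuously on the path. A single null set serves for the whole class, so no adaptedness is required. The theorem fails for $r=2$, already for Brownian motion.
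\end{abstract}

\maketitle

\section{Introduction}

Semimartingales owe much of their usefulness to their stability. Sums, stochastic integrals and convex functions of semimartingales are again semimartingales \cite{Meyer}. Hence every process met in the course of a computation has a quadratic variation and a local time, and this never needs to be checked. One would like a pathwise calculus to work in the same way: a condition is verified once, for the driving path, and the calculus then applies to everything built from that path. This matters whenever uncountably many objects have to be handled together, as for stochastic flows, for anticipating data or under model uncertainty.

Pathwise calculus began with F\"ollmer's proof \cite{Follmer} of It\^o's formula for paths having a quadratic variation along a sequence of partitions. Local times and Tanaka formulae for continuous paths followed in \cite{Wuermli,Bertoin,PP15,DOS}; see \cite{Kim,ContDas,AC} for later developments. {\L}ochowski, Ob{\l}\'oj, Pr\"omel and Siorpaes \cite{LOPS} treated c\`adl\`ag paths $y$. They gave three definitions of a local time $L$, by occupation measures, by discretisation and by interval crossings. Each of them leads, for twice weakly differentiable $f$, to
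\begin{equation}\label{eq:TM}
f(y_t)-f(y_0)=\int_0^t f'(y_{s-})\dd y_s+\frac12\int_\R L_t(y,u)f''(u)\dd u+\sum_{0<s\le t}\big(\Delta f(y_s)-f'(y_{s-})\Delta y_s\big).
\end{equation}
They also proved that the three definitions agree almost surely for a given semimartingale.

In this theory the existence of $L$ is a hypothesis on each individual path. It is verified for one process at a time, outside a null set that depends on the process. Time changes and changes of variable of a single path are understood \cite{DOS}, but the paths with a quadratic variation do not even form a vector space \cite{Schied}. Rough path theory does provide a stable class, the controlled paths of Gubinelli \cite{Gubinelli}; see \cite{FZ} for jumps and \cite{PP16,ALP} for the link with F\"ollmer's Riemann sums. It works with smooth functions, however, and gives neither local times nor stability under convex functions.

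Here we obtain both. Call $y$ \emph{controlled} by $x$ if, for some $r<2$ and every $\eps>0$, the time interval can be cut into $O(\eps^{-r})$ pieces on each of which $y$ is within $\eps$ of an affine function of $x$ with bounded slope. Let $X$ be any c\`adl\`ag semimartingale in $\R^d$. We show that, outside one null set, the path $x=X(\omega)$ has the following properties.
\begin{enumerate}
\item The controlled paths form an algebra which is closed under integration by left-point Riemann sums (Theorem~\ref{thm:integral}).
\item Every convex function of finitely many controlled paths is controlled (Theorem~\ref{thm:convex}).
\item Every controlled path has a local time in all three senses of \cite{LOPS}. The three coincide, and \eqref{eq:TM} holds (Theorems~\ref{thm:LT} and~\ref{thm:cross}).
\item On bounded families of controlled paths, the local time is a continuous function of the path in the uniform norm (Theorem~\ref{thm:LT}).
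\end{enumerate}
For example, $F(X)+A$ has a local time when the convex function $F\colon\R^d\to\R$ and the path $A$, of finite $r$-variation with $r<2$, are chosen with knowledge of the entire trajectory of $X$. So do the solutions of all rough differential equations driven by $X$, simultaneously for all vector fields and initial conditions. We assume nothing about the jumps of $X$ and no non-degeneracy. The restriction $r<2$ is necessary (Proposition~\ref{prop:sharp}).

The closest earlier results concern additive perturbations of continuous, non-degenerate paths. Imkeller and Nualart \cite{IN} used Malliavin calculus to construct occupation densities for Brownian motion with a non-adapted absolutely continuous drift. Bass and Burdzy \cite{BB} proved that Brownian local times on curves are bounded over the unit ball of $C^\alpha$ for $\alpha>1/2$. The behaviour under perturbation of the $\rho$-irregularity of Catellier and Gubinelli, and of related notions, is studied in \cite{CG,GG,RT}. Our basic condition on $x$ borrows from $\rho$-irregularity the use of oscillatory integrals, and from Property (RIE) of \cite{PP16,ALP} the use of bounds on Riemann sums that are uniform in the partition.

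The uniformity has a price. Our local times are defined at almost every level and lie in $L^p(\R)$ for some $p>1$ depending on $r$, whereas \cite{LOPS} obtains all $p<\infty$ for a single semimartingale. Some loss of this kind is unavoidable (Remark~\ref{rem:p}), though we do not claim that our range of $p$ is the best one.

\medskip
\noindent{\bf Outline:} Section~\ref{sec:det} is deterministic. It introduces admissible paths and develops the calculus of the paths they control. Section~\ref{sec:prob} shows that semimartingale paths are admissible, identifies the local time through interval crossings, and gives the counterexample at $r=2$.

\section{Pathwise calculus and local times for controlled paths}\label{sec:det}

\subsection{Riemann sums, local times and admissible paths}

Fix $T>0$ and partitions $(\pi^n)_{n\ge0}$ of $[0,T]$ with mesh tending to $0$. All paths are c\`adl\`ag, $\Delta y_t:=y_t-y_{t-}$, and $\int_s^t$ means $\int_{(s,t]}$. Given $t$ and $\pi^n=(t_j)_j$, write $\nabla_jy:=y_{t_{j+1}\wedge t}-y_{t_j\wedge t}$ and
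\[
I^n_t(y,z):=\sum_j y_{t_j}\nabla_jz,\qquad [y,z]^n_t:=\sum_j\nabla_jy\,\nabla_jz,\qquad [y]^n:=[y,y]^n .
\]
Summation by parts gives
\begin{equation}\label{eq:parts}
yz-y_0z_0=I^n(y,z)+I^n(z,y)+[y,z]^n .
\end{equation}
A real path $y$ has \emph{quadratic variation} $[y]$ if the measures $\sum_j(y_{t_{j+1}}-y_{t_j})^2\delta_{t_j}$ converge weakly to a measure whose distribution function $[y]$ satisfies $\Delta[y]=(\Delta y)^2$. Let $[y]^c$ be the continuous part of $[y]$. F\"ollmer's theorem \cite{Follmer} states that then, for $f\in C^2(\R)$,
\begin{equation}\label{eq:Follmer}
f(y_t)-f(y_0)=\lim_nI^n_t(f'(y),y)+\frac12\int_0^tf''(y_s)\dd[y]^c_s+\sum_{0<s\le t}\big(\Delta f(y_s)-f'(y_{s-})\Delta y_s\big).
\end{equation}

Put $\Lambda(a,b;u):=|b-u|\1_{[a\wedge b,a\vee b)}(u)$, so that
\begin{equation}\label{eq:tent}
\int_\R\Lambda(a,b;u)h(u)\dd u=(b-a)^2\int_0^1(1-\lambda)h(a+\lambda(b-a))\dd\lambda .
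\end{equation}
For $h=f''$ this equals $f(b)-f(a)-f'(a)(b-a)$. Following \cite{LOPS}, set
\[
K^n_t(y,u):=\sum_j\Lambda(y_{t_j\wedge t},y_{t_{j+1}\wedge t};u),\qquad J_t(y,u):=\sum_{0<s\le t}\Lambda(y_{s-},y_s;u).
\]
Then $\|K^n_t(y)\|_{L^1}=\frac12[y]^n_t$, the series in \eqref{eq:Follmer} equals $\int J_t(y,u)f''(u)\dd u$, and
\begin{equation}\label{eq:discrete}
f(y_t)-f(y_0)=I^n_t(f'(y),y)+\int_\R K^n_t(y,u)f''(u)\dd u,\qquad f\in W^{2,1}_{\mathrm{loc}}(\R).
\end{equation}

An upcrossing of $(u-\eps/2,u+\eps/2)$ is a pair of times $s<s'$ with $y_s\le u-\eps/2$ and $y_{s'}\ge u+\eps/2$. Downcrossings are defined symmetrically. We write $\nc^{u,\eps}(y,I)$ for the maximal number of disjoint upcrossings in the time interval $I$ plus the maximal number of disjoint downcrossings. The three notions of local time in \cite{LOPS} are as follows.
\begin{itemize}
\item The \emph{occupation local time} satisfies $\int g(u)L_t(y,u)\dd u=\int_0^tg(y_s)\dd[y]^c_s$ for Borel $g\ge0$.
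\item The \emph{level crossing time} is the weak limit of $K^n_t(y)$ in $L^p(\R)$.
\item The \emph{interval crossing local time} is the weak limit of $\eps\,\nc^{\cdot,\eps}(y,[0,t])$ in $L^p(\R)$ along a sequence $\eps\to0$. This definition includes a condition on the jumps, which for $p=1$ is shown in \cite[Section~2.4]{LOPS} to follow from $\sum_s(\Delta y_s)^2<\infty$.
\end{itemize}

Our assumption on the driving path involves only linear functions of it and their complex exponentials.

\begin{definition}\label{def:adm}
A path $x\colon[0,T]\to\R^d$ is \emph{admissible} along $(\pi^n)_n$ if
\begin{enumerate}
\item[(A1)] $I^n(x^i,x^j)$ converges uniformly on $[0,T]$ for all $i,j\le d$,
\end{enumerate}
and if there is an increasing $w\colon[0,T]\to\R$ such that, for each $\eta\in(0,1/2)$, some $C_\eta<\infty$ and all $s\le t$,
\begin{enumerate}
\item[(A2)] $|I^n_t(e^{\ii\xi\cdot x},x)-I^n_s(e^{\ii\xi\cdot x},x)|\le C_\eta(1+|\xi|)^\eta(w_t-w_s)^{1/2-\eta}$ for all $n$ and $\xi\in\R^d$;
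\item[(A3)] $\eps\,\nc^{u,\eps}(\theta\cdot x,[s,t])\le C_\eta\,\eps^{-\eta}(w_t-w_s)^{1/2-\eta}$ for all $|\theta|\le1$, $u\in\R$ and $\eps\in(0,1]$.
\end{enumerate}
\end{definition}

Conditions (A2) and (A3) are pathwise forms of Burkholder's inequality and of Doob's upcrossing inequality. \emph{For the rest of this section $x$ is a fixed admissible path.}

An estimate containing $\eta$ is asserted for every sufficiently small $\eta>0$, and we rename fixed multiples of $\eta$ as $\eta$. Constants in $\lesssim$ may depend on $x$, on the exponents and on the bound $A$ introduced below. They never depend on $n$, on $t$ or on the particular paths considered. By (A2) with $\xi=0$, and by H\"older's inequality,
\begin{equation}\label{eq:holder}
|x_t-x_s|\lesssim(w_t-w_s)^{1/2-\eta},\qquad \sum_{l=1}^N(w_{s_l'}-w_{s_l})^a\lesssim N^{1-a}\quad(0<a\le1)
\end{equation}
for any $N$ non-overlapping intervals $[s_l,s_l']$.

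\subsection{Controlled paths and their integrals}

\begin{definition}\label{def:controlled}
A real path $z$ is \emph{simple}, with $N$ pieces and slope $A$, if there are times $0=s_0<\dots<s_N=T$ such that $z=a_l+\theta_l\cdot x$ on $[s_l,s_{l+1})$, where $a_l\in\R$ and $|\theta_l|\le A$. The value $z_T$ is arbitrary. A simple path with slope $0$ is a \emph{step path}.

For $r\in[1,2)$ and $A\ge1$, let $\cC_r(A)$ be the set of paths $y$ with $\|y\|_\infty\le A$ such that, for every $\eps\in(0,1]$, some simple path $z$ with at most $A\eps^{-r}$ pieces and slope $A$ satisfies $\|y-z\|_\infty\le\eps$. The elements of $\cC(x):=\bigcup_{r,A}\cC_r(A)$ are the paths \emph{controlled} by $x$. A family of paths is \emph{bounded} if it lies in one $\cC_r(A)$.
\end{definition}

The vector space $\cC(x)$ does not depend on the partitions. To prove membership it suffices to achieve accuracy $O(\eps)$ in place of $\eps$. For $y\in\cC_r(A)$ and $k\ge0$, we denote by $y^k$ a simple approximation corresponding to $\eps=2^{-k}$. All the $y^k$ lie in one $\cC_r(A')$: for $\eps\le2^{1-k}$ approximate $y^k$ by itself, and for larger $\eps$ use an $\eps/2$-approximation of $y$.

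\begin{remark}\label{rem:rough}
Suppose that $y_t-y_s=y'_s\cdot(x_t-x_s)+R_{s,t}$, where $y'$ is bounded and $\sum_l|R_{s_l,s_{l+1}}|^r$ is bounded over all partitions, for some $r\in[1,2)$. The times $s_{l+1}:=\inf\{t>s_l:|R_{s_l,t}|>\eps\}$ show that $y\in\cC_r(A)$ for some $A$. Thus $\cC(x)$ contains all paths of finite $r$-variation with $r<2$, and all controlled rough paths in the sense of \cite{Gubinelli,FZ}.
\end{remark}

The \emph{$\rho$-oscillation times} of a path $R$ are $u_0:=0$ and $u_{l+1}:=\inf\{t>u_l:|R_t-R_{u_l}|>\rho\}$. If $u_m$ is the last of them in $[0,T]$, then $m\rho\le\sum_{l<m}|R_{u_{l+1}}-R_{u_l}|$, and $R$ is within $\rho$ of a step path with at most $m+1$ pieces. For $R=x$, \eqref{eq:holder} gives $m\lesssim\rho^{-2-\eta}$. Consequently, for $\rho\in(0,1]$,
\begin{equation}\label{eq:step}
\text{every $y\in\cC_r(A)$ is within $\rho$ of a step path with $\lesssim\rho^{-2-\eta}$ pieces.}
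\end{equation}

\begin{theorem}\label{thm:integral}
Let $y,z,y_1,\dots,y_m\in\cC(x)$.
\begin{enumerate}
\item[(i)] If $F\colon\R^m\to\R$ has a locally H\"older continuous gradient, then $F(y_1,\dots,y_m)\in\cC(x)$.
\item[(ii)] The sums $I^n(y,z)$ converge uniformly to a path $\int_0^\cdot y_-\dd z$, and $y$ has a quadratic variation.
\item[(iii)] The path $\int_0^\cdot y_-\dd z$ belongs to $\cC(x)$.
\end{enumerate}
\end{theorem}

The main point is that a controlled path which is uniformly small also has small quadratic variation. We first introduce some terminology. Fix $n$, $t$ and a division of $[0,T)$ into $N$ pieces. A cell $[t_j,t_{j+1}\wedge t]$ with $t_j<t$ is \emph{good} if it lies within one piece, and \emph{bad} otherwise. There are at most $N$ bad cells. The good cells within one piece are consecutive, and we call their union a \emph{run}.

\begin{lemma}\label{lem:key}
Let $D$ and $z$ be simple paths with at most $N$ pieces and slope $A$, and suppose that $\|D\|_\infty\le\eps\le A$. Then
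\begin{align}
|I^n_t(D,z)|&\lesssim\eps^{1-\eta}N^{1/2+\eta}\big(1+[z]^n_t\big)^{1/2},\label{eq:key1}\\
[D]^n_t&\lesssim\eps^{1-\eta}N^{1/2+\eta}+N\eps^2.\label{eq:key2}
\end{align}
Moreover, if $0<\beta<(2-r)/4$, then
\begin{equation}\label{eq:energy}
\sup_{n,t}\big([y]^n_t\big)^{1/2}\lesssim\|y\|_\infty^\beta,\qquad y\in\cC_r(A).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $D$ and $z$ have the same pieces. Choose $g\in C_c^\infty(\R)$ with $g(v)=v$ on $[-1,1]$, and write $g(v)=\int\hat g(\zeta)e^{\ii\zeta v}\dd\zeta$. On a run $[s,s']$ where $D=a+\theta\cdot x$ we have
\[
D=\eps g(D/\eps)=\eps\int_\R\hat g(\zeta)e^{\ii\zeta a/\eps}e^{\ii\zeta\theta\cdot x/\eps}\dd\zeta .
\]
By (A2), the sum of $D_{t_j}\nabla_jx$ over the run is therefore $O(\eps^{1-\eta}(w_{s'}-w_s)^{1/2-\eta})$. By \eqref{eq:holder}, all runs together contribute $O(\eps^{1-\eta}N^{1/2+\eta})$ to $I^n_t(D,z)$. By the Cauchy--Schwarz inequality, the bad cells contribute at most $\eps(N[z]^n_t)^{1/2}$. This proves \eqref{eq:key1}. On a run we have $\sum(\nabla_jD)^2=D_{s'}^2-D_s^2-2\sum D_{t_j}\nabla_jD$, and a bad cell contributes at most $4\eps^2$ to $[D]^n_t$. This proves \eqref{eq:key2}.

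Now let $y\ne0$, and let $l\ge0$ be the largest integer with $\|y\|_\infty\le A2^{-l}$. In the expansion $y=y^l+\sum_{k>l}(y^k-y^{k-1})$, the term of index $k$ is simple, has $\lesssim2^{kr}$ pieces and has uniform norm $\lesssim2^{-k}$. By \eqref{eq:key2} its seminorm $([\,\cdot\,]^n_t)^{1/2}$ is $\lesssim2^{-k\beta}$. Summing over $k\ge l$ gives \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
(i) Let $\alpha$ be a H\"older exponent of $\nabla F$ on a ball containing the range of $(y_1,\dots,y_m)$. Apply \eqref{eq:step} with $\rho=\eps^{1/(1+\alpha)}$. On each of the resulting $\lesssim\eps^{-(2+\eta)/(1+\alpha)}$ pieces, $F(y_1,\dots,y_m)$ is within $O(\eps)$ of an affine function of the $y_i$ with bounded coefficients. It remains to replace each $y_i$ by a simple $\eps$-approximation.

(ii) Suppose that $I^n(y,z)$ converges uniformly to some path $I$. Let $u\in(0,T]$, and let $u_n^-<u\le u_n^+$ be consecutive points of $\pi^n$. Then
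\begin{align}
I^n_t(y\1_{[u,T]},z)&=I^n_{t\vee u_n^+}(y,z)-I^n_{u_n^+}(y,z)\longrightarrow I_{t\vee u}-I_u,\label{eq:local}\\
I^n_t(y,z\1_{[u,T]})&=\1_{\{t\ge u\}}\big(I^n_t(y,z)-I^n_u(y,z)+y_{u_n^-}z_u\big).\notag
\end{align}
Both lines converge uniformly in $t$, the first because $I$ is right-continuous. Simple paths are linear combinations of the paths $\1_{[u,T]}$ and $x^i\1_{[u,T]}$. Hence (A1) implies uniform convergence whenever $y$ and $z$ are simple.

For $y,z\in\cC_r(A)$ put $D^k:=y^k-y^{k-1}$ and $E^k:=z^k-z^{k-1}$. By \eqref{eq:parts},
\begin{equation}\label{eq:tele}
\begin{split}
I^n(y^k,z^k)-I^n(y^{k-1},z^{k-1})={}&I^n(D^k,z^k)-I^n(E^k,y^{k-1})-[y^{k-1},E^k]^n\\
&+y^{k-1}E^k-y^{k-1}_0E^k_0 .
\end{split}
\end{equation}
By Lemma~\ref{lem:key}, each term on the right is $O(2^{-k\beta})$ uniformly in $n$ and $t$. So $I^n(y^k,z^k)\to I^n(y,z)$ uniformly in $n$ and $t$, and $I^n(y,z)$ converges uniformly. The jumps converge as well, so the limit has jumps $y_-\Delta z$.

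By \eqref{eq:parts}, $[y,z]^n$ converges uniformly to a path $[y,z]$, and $[y]:=[y,y]$ has jumps $(\Delta y)^2$. By right-continuity, $[y]^n_t-\sum_{t_j\le t}(y_{t_{j+1}}-y_{t_j})^2\to0$ for each $t$. Thus $[y]$ is increasing and is the quadratic variation of $y$.

(iii) Fix $\eps=2^{-k}$ and $\rho:=\eps^{1/3}$. By \eqref{eq:step} there is a step path $\hat y$ with $\lesssim\eps^{-1}$ pieces and $\|y-\hat y\|_\infty\le\rho$. Passing to the limit in \eqref{eq:tele} and summing, we get
\[
\int_0^\cdot y_-\dd z=\int_0^\cdot\hat y_-\dd z^k+R+O(\eps)
\]
uniformly on $[0,T]$, where
\[
R:=\int_0^\cdot(y^k-\hat y)_-\dd z^k+\sum_{j>k}\Big(\int_0^\cdot D^j_-\dd z^j-\int_0^\cdot E^j_-\dd y^{j-1}-[y^{j-1},E^j]\Big).
\]
The path $\int_0^\cdot\hat y_-\dd z^k$ is simple, with $\lesssim\eps^{-r}$ pieces and bounded slope. It remains to count the $\eps$-oscillation times $u_0<\dots<u_m$ of $R$.

Let $\sigma$ be the sign of $R_{u_{l+1}}-R_{u_l}$ on $[u_l,u_{l+1})$, and let $\sigma=0$ on $[u_m,T]$. By \eqref{eq:local}, $\sum_l|R_{u_{l+1}}-R_{u_l}|$ is obtained from $R_T$ by multiplying each integrand by $\sigma$ and replacing each bracket by $\int_0^T\sigma_-\dd[y^{j-1},E^j]$. By the Kunita--Watanabe inequality and \eqref{eq:energy}, that bracket has total variation $\lesssim2^{-j\beta}$. Hence \eqref{eq:key1} gives
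\[
m\eps\lesssim\rho^{1-\eta}(m+\eps^{-r})^{1/2+\eta}+\sum_{j>k}\Big(2^{-j(1-\eta)}(m+2^{jr})^{1/2+\eta}+2^{-j\beta}\Big)\lesssim\rho^{1-\eta}(m+\eps^{-r})^{1/2+\eta}+1 .
\]
For small $\eta$ this forces $m\lesssim\eps^{-r}+\eps^{-3/2}$, as required.
\end{proof}

\subsection{Convex functions of controlled paths}

The next result is the pathwise counterpart of Meyer's theorem that convex functions preserve semimartingales.

\begin{theorem}\label{thm:convex}
If $y_1,\dots,y_m\in\cC(x)$ and $F\colon\R^m\to\R$ is convex, then $F(y_1,\dots,y_m)\in\cC(x)$.
\end{theorem}

We first treat maxima, keeping track of the number of paths involved.

\begin{lemma}\label{lem:max}
Let $y_1,\dots,y_P\in\cC_r(A)$, $r_1\in(1+r/2,2)$ and $\eps\in(0,1]$. Then $\max_iy_i$ is within $2\eps$ of a simple path with slope $A$ and $\lesssim P^2\eps^{-r_1}$ pieces. The constant does not depend on $P$.
\end{lemma}

\begin{proof}
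Let $z_i$ be a simple $\eps$-approximation of $y_i$. Each $z_j-z_i$ has $N\lesssim\eps^{-r}$ pieces. Among disjoint upcrossings, at most $N$ fail to lie within one piece, and the same is true of downcrossings. By (A3) and \eqref{eq:holder},
\[
\nc^{\eps/2,\eps}(z_j-z_i,[0,T])\lesssim N+\eps^{-1-\eta}N^{1/2+\eta}\lesssim\eps^{-r_1}.
\]
Put $u_0:=0$. Given $u_l$, let $i_l$ be an index maximising $z_i$ at time $u_l$, and let $u_{l+1}$ be the infimum of the later times at which $\max_jz_j-z_{i_l}>\eps$. Then $z_{i_{l+1}}-z_{i_l}$ upcrosses $(0,\eps)$ between $u_l$ and $u_{l+1}$. So there are $\lesssim P^2\eps^{-r_1}$ such times. The path equal to $z_{i_l}$ on $[u_l,u_{l+1})$ has the required properties.
\end{proof}

We now argue by induction on the number of variables. Near any point, a convex function is either almost affine or almost equal to a function of fewer variables plus a linear term. The partial minimisation used below also appears in Zaj\'i\v{c}ek's description of the singular sets of convex functions \cite{Zajicek}.

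\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Fix $r$ and $A$. Let $y=(y_1,\dots,y_m)$ range over $\cC_r(A)^m$. Let $F$ range over the convex functions on $[-A-1,A+1]^m$ that vanish at $0$ and are $1$-Lipschitz in each variable. We prove by induction on $m$ that the paths $F(y)$ form a bounded family. The case $m=0$ is trivial.

\emph{Step 1: minorants.} For $i\le m$ and $c\in[-1,1]$ define
\[
F_{i,c}(v):=cv_i+\min_{|a|\le A+1}\big(F(v_1,\dots,v_{i-1},a,v_{i+1},\dots,v_m)-ca\big)\le F(v).
\]
As a function of the remaining $m-1$ variables, the minimum is convex and $1$-Lipschitz in each variable, and its value at $0$ is bounded by $2(A+1)$ in modulus. By the induction hypothesis the paths $F_{i,c}(y)$ form a bounded family. For $\rho\in(0,1]$ put
\[
\widehat F:=\max\big\{F_{i,c}:i\le m,\ c\in\rho\Z\cap[-1,1]\big\}\le F .
\]
By Lemma~\ref{lem:max} there is $r_1\in(1,2)$ such that $\widehat F(y)$ is within $2\eps$ of a simple path with bounded slope and $\lesssim\rho^{-2}\eps^{-r_1}$ pieces.

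\emph{Step 2: a dichotomy.} Let $\lambda\in(0,1]$ and $v\in[-A,A]^m$, and let $p$ be a subgradient of $F$ at $v$. We claim that at least one of the following holds:
\begin{enumerate}
\item[(a)] $0\le F(v')-F(v)-p\cdot(v'-v)\le\rho\lambda$ whenever $\sum_i|v_i'-v_i|\le\lambda$;
\item[(b)] $F(v)-\widehat F(v)\le\rho\lambda$.
\end{enumerate}
If (a) fails, then by convexity it fails at a vertex $v\pm\lambda e_i$. By symmetry we may take the sign to be $+$. The convex function $\psi(a):=F(v+ae_i)-F(v)$ then satisfies $\psi(\lambda)>(p_i+\rho)\lambda$. In particular $p_i+\rho<1$, so there is $c\in\rho\Z\cap[-1,1]$ with $p_i\le c\le p_i+\rho$. For $a\le\lambda$ we have $ca-\psi(a)\le(c-p_i)a\le\rho\lambda$. For $a\ge\lambda$, convexity gives $\psi(a)\ge(p_i+\rho)a\ge ca$. Hence $F(v)-F_{i,c}(v)=\max_a(ca-\psi(a))\le\rho\lambda$, which gives (b).

\emph{Step 3: counting pieces.} Given $\eps\in(0,1]$, put $\kappa:=(2-r_1)/4$, $\rho:=\eps^\kappa$ and $\lambda:=\eps/\rho$. By \eqref{eq:step}, $[0,T)$ splits into $\lesssim\lambda^{-2-\eta}$ pieces on each of which the values of $y$ have $\ell^1$-diameter at most $\lambda$. Consider one piece. If (a) holds at some value taken by $y$ there, then throughout the piece $F(y)$ is within $\eps$ of an affine function of $y$ with slopes in $[-1,1]$. Otherwise (b) holds at all these values, and $F(y)$ is within $\eps$ of $\widehat F(y)$ throughout the piece. Altogether $F(y)$ is within $O(\eps)$ of a simple path with bounded slope whose number of pieces is
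\[
\lesssim\lambda^{-2-\eta}+\eps^{-r}+\rho^{-2}\eps^{-r_1}=\eps^{-(1-\kappa)(2+\eta)}+\eps^{-r}+\eps^{-1-r_1/2}.
\]
For small $\eta$ this is $O(\eps^{-r'})$ with $r'<2$, uniformly in $F$ and $y$.
\end{proof}

\subsection{Local time via occupation measure and discretisation}

\begin{theorem}\label{thm:LT}
Let $y\in\cC_r(A)$, $1\le p<6/(4+r)$ and $1/p+1/q=1$.
\begin{enumerate}
\item[(i)] The path $y$ has an occupation local time $L(y)$. Both $L_t(y)$ and $J_t(y)$ belong to $L^p(\R)$, and with $K_t(y):=\frac12L_t(y)+J_t(y)$,
\[
\lim_{n\to\infty}\sup_{t\le T}\|K^n_t(y)-K_t(y)\|_{L^p}=0 .
\]
\item[(ii)] For every $f\in W^{2,q}_{\mathrm{loc}}(\R)$ the Riemann sums $I^n(f'(y),y)$ converge uniformly. The Tanaka--Meyer formula \eqref{eq:TM} holds with their limit as the integral, and its series converges absolutely.
\item[(iii)] There is $\alpha>0$ such that, for all $y,z\in\cC_r(A)$,
\[
\sup_{t\le T}\|K_t(y)-K_t(z)\|_{L^p}\lesssim\|y-z\|_\infty^\alpha .
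\]
If $z\to y$ uniformly within $\cC_r(A)$, then also $\sup_{t\le T}\|L_t(z)-L_t(y)\|_{L^p}\to0$.
\end{enumerate}
\end{theorem}

The proof rests on the regularity of $K^n_t(y)$ in the level, uniformly in $n$. Fix a smooth probability density $\phi$ supported in $[-1,1]$, and put $\phi_\delta:=\delta^{-1}\phi(\cdot/\delta)$ and $\tau_hK:=K(\cdot+h)$.

\begin{lemma}\label{lem:shift}
Let $y,z\in\cC_r(A)$ and let $\beta$ be as in \eqref{eq:energy}. Then
\begin{equation}\label{eq:compare}
\|(K^n_t(y)-K^n_t(z))*\phi_\delta\|_{L^1}\lesssim\|y-z\|_\infty^\beta+\delta^{-1}\|y-z\|_\infty .
\end{equation}
If, in addition, $z$ is simple with $N$ pieces and slope $A$, then
\begin{equation}\label{eq:shift}
\|\tau_hK^n_t(z)-K^n_t(z)\|_{L^1}\lesssim|h|^{1/2-\eta}N^{1/4+\eta}+|h|N^{1/2},\qquad|h|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
For $g\in C^1_b(\R)$, \eqref{eq:tent} and the Cauchy--Schwarz inequality give
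\[
\Big|\int_\R(K^n_t(y)-K^n_t(z))\,g\dd u\Big|\le\|g\|_\infty\big([y-z]^n_t\,[y+z]^n_t\big)^{1/2}+\|g'\|_\infty\|y-z\|_\infty[z]^n_t .
\]
Now \eqref{eq:compare} follows from \eqref{eq:energy} and duality.

For \eqref{eq:shift}, let $K$ be the contribution to $K^n_t(z)$ of one run $[s,s']$, and put $W:=w_{s'}-w_s$. Formula \eqref{eq:discrete} on the run, with $f(v)=e^{\ii\xi v}$, reads
\[
-\xi^2\int_\R K(u)e^{\ii\xi u}\dd u=e^{\ii\xi z_{s'}}-e^{\ii\xi z_s}-\ii\xi\sum e^{\ii\xi z_{t_j}}\nabla_jz .
\]
By (A2) and \eqref{eq:holder}, the Fourier transform of $K$ is thus $O(|\xi|^{-1}(1+|\xi|)^\eta W^{1/2-\eta})$. Plancherel's theorem gives
\[
\|\tau_hK-K\|_{L^2}^2\lesssim W^{1-2\eta}\int_\R\min(1,h^2\xi^2)\,\xi^{-2}(1+|\xi|)^{2\eta}\dd\xi\lesssim(|h|W)^{1-2\eta}.
\]
The support of $K$ has length $\lesssim W^{1/2-\eta}$, so $\|\tau_hK-K\|_{L^1}\lesssim|h|^{1/2-\eta}W^{3/4-\eta}$. Summing over the runs with \eqref{eq:holder} gives the first term in \eqref{eq:shift}. A bad cell contributes a function of total variation $2|\nabla_jz|$. All bad cells together therefore add at most $2|h|(N[z]^n_t)^{1/2}\lesssim|h|N^{1/2}$.
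\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LT}]
Put $\gamma:=(2-r)/(4+r)$, so that $p<1+\gamma$. Take $\beta:=(2-r)/6$, so that $\beta(1+\gamma)=\gamma$. Given $\delta\in(0,1]$, choose $z=y^k$ with $2^{-k}$ comparable to $\delta^{1+\gamma}$. Then $N\lesssim\delta^{-r(1+\gamma)}$, that is, $\delta^{1/2}N^{1/4}\lesssim\delta^\gamma$. We estimate $K^n_t(y)-K^n_t(z)$ by \eqref{eq:compare} and $K^n_t(z)$ by \eqref{eq:shift}, and obtain
\[
\|K^n_t(y)*(\phi_{\delta/2}-\phi_\delta)\|_{L^1}\lesssim\delta^{\gamma-\eta}.
\]
The same function has supremum norm $\lesssim\delta^{-1}$, because $\|K^n_t(y)\|_{L^1}\lesssim1$. Its $L^p$-norm is therefore $\lesssim\delta^\nu$, where $\nu:=(1+\gamma-\eta-p)/p>0$. Summing over the scales $\delta,\delta/2,\dots$ yields
\begin{equation}\label{eq:besov}
\sup_{n,t}\|K^n_t(y)-K^n_t(y)*\phi_\delta\|_{L^p}\lesssim\delta^\nu .
\end{equation}

(i) Fix $\delta$ and $u$, and take $f$ with $f''=\phi_\delta(u-\cdot)$. By \eqref{eq:discrete} and Theorem~\ref{thm:integral}, $K^n_t(y)*\phi_\delta(u)$ converges as $n\to\infty$, uniformly in $t$. These functions of $u$ are uniformly bounded and have a common compact support. So they converge in $L^p$, uniformly in $t$. By \eqref{eq:besov} the same is true of $K^n_t(y)$; call the limit $K_t(y)$. Comparing \eqref{eq:discrete} with \eqref{eq:Follmer} shows that
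\[
\int_\R\big(K_t(y,u)-J_t(y,u)\big)g(u)\dd u=\frac12\int_0^tg(y_s)\dd[y]^c_s,\qquad g\in C(\R).
\]
Thus $L_t(y):=2(K_t(y)-J_t(y))$ is the occupation local time. The functions $\frac12L_t(y)$ and $J_t(y)$ are non-negative and add up to $K_t(y)$. Hence they lie in $L^p$, with norms bounded on $\cC_r(A)$.

(ii) Let $n\to\infty$ in \eqref{eq:discrete}. The series converges absolutely because $\int J_T(y,u)|f''(u)|\dd u<\infty$.

(iii) By \eqref{eq:besov}, and by interpolating \eqref{eq:compare} with the supremum bound $\delta^{-1}$,
\[
\|K_t(y)-K_t(z)\|_{L^p}\lesssim\delta^\nu+\delta^{-1}\|y-z\|_\infty^{\beta/p}.
\]
Optimising over $\delta$ gives the first assertion. For the second, let $z\to y$ along a sequence, and let $S$ be the countable set of all jump times involved. For $s\in S$ and $u\ne y_{s-}$ we have $\Lambda(z_{s-},z_s;u)\to\Lambda(y_{s-},y_s;u)$. The total integrals $\frac12\sum_s(\Delta z_s)^2$ converge to $\frac12\sum_s(\Delta y_s)^2$, since $\sum_s(\Delta z_s-\Delta y_s)^2\le[z-y]_T\to0$ by \eqref{eq:energy}. Scheff\'e's lemma on $S\times\R$ gives $\sup_t\|J_t(z)-J_t(y)\|_{L^1}\to0$. As $J_t(z)$ is bounded in $L^{p'}$ for some $p'>p$, the convergence also holds in $L^p$. Since $L=2(K-J)$, the proof is complete.
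\end{proof}

\begin{remark}
Let $\operatorname{sign}$ be the left derivative of $|\cdot|$. Then $2K^n_t(y,u)=|y_t-u|-|y_0-u|-I^n_t(\operatorname{sign}(y-u),y)$. So part (i) contains Tanaka's formula for $|y-u|$, with the Riemann sums converging in $L^p(\mathrm du)$.
\end{remark}

\section{Local times of paths controlled by c\`adl\`ag semimartingales}\label{sec:prob}

Let $X$ be a c\`adl\`ag semimartingale in $\R^d$ on a filtered probability space satisfying the usual conditions. Write $X=X_0+M+V$, where $M$ is a local martingale with bounded jumps and $V$ is adapted with finite variation $|V|$. Put
\[
Q:=\sum_{i=1}^d\big([M^i]+\langle M^i\rangle\big)+|V| .
\]

\subsection{Admissibility of sample paths}

Let $\pi^n=(t_j)_j$ be a.s.\ finite partitions of $[0,T]$ by stopping times, with mesh tending to $0$ a.s. Put $X^{(n)}_t:=X_{t_j}$ for $t\in(t_j,t_{j+1}]$. We consider the condition
\begin{equation}\label{eq:fast}
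\sum_n2^n\int_0^T|X^{(n)}_t-X_{t-}|^2\dd Q_t<\infty\quad\text{a.s.}
\end{equation}
The integrals tend to $0$ a.s.\ by dominated convergence, so every such sequence of partitions has a subsequence satisfying \eqref{eq:fast}. No subsequence is needed for the partitions
\begin{equation}\label{eq:leb}
t_{j+1}:=\inf\{t>t_j:|X_t-X_{t_j}|+t-t_j\ge2^{-n}\}\wedge T .
\end{equation}

\begin{theorem}\label{thm:adm}
Under \eqref{eq:fast}, almost every path of $X$ is admissible along $(\pi^n)_n$. Hence, outside a single null set, Theorems~\ref{thm:integral}, \ref{thm:convex} and~\ref{thm:LT} hold for all paths controlled by $X(\omega)$.
\end{theorem}

\begin{remark}\label{rem:classical}
If a semimartingale $Y$ has its paths in $\cC(X)$, then $[Y]^n$ converges in probability to its usual quadratic variation. By the classical occupation formula, $L_t(Y,\cdot)$ is then a.s.\ its classical local time at a.e.\ level. Any given semimartingale can be brought into this position by adding it as a coordinate of $X$. Note also that the partitions \eqref{eq:leb} are functions of the path. They define one set of admissible paths, which has full measure under every semimartingale law.
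\end{remark}

The probabilistic input is the following self-normalised estimate. The supermartingale in its proof is of a well-known type, see \cite{BJY,BT}.

\begin{lemma}\label{lem:self}
Let $Y$ be a real locally square integrable martingale with $Y_0=0$, and put $S:=[Y]+\langle Y\rangle$. For $\eta\in(0,1/2)$ and $R\ge1$, let $\Gamma(Y)$ be the least constant such that
\[
|Y_t-Y_s|\le\Gamma(Y)(S_t-S_s)^{1/2-\eta}\qquad\text{for all $s\le t\le T$ with $S_t\le R$.}
\]
Then $\E\,\Gamma(Y)^k\le C(k,\eta,R)$ for every $k<\infty$.
\end{lemma}

\begin{proof}
By It\^o's formula, $Z:=\exp(Y-[Y]/2)$ satisfies $\mathrm dZ=Z_-(\mathrm dY+\mathrm dB)$, where $B:=\sum(e^{\Delta Y-(\Delta Y)^2/2}-1-\Delta Y)$. The inequality $e^{v-v^2/2}\le1+v+v^2/2$ gives $\mathrm dB\le\mathrm d[Y]/2$. The predictable process $C:=\langle Y\rangle/2$ compensates $[Y]/2$ and satisfies $e^{-C}\mathrm dC+\mathrm de^{-C}\le0$. Since $\mathrm d(Ze^{-C})=e^{-C}\mathrm dZ+Z_-\mathrm de^{-C}$, the positive process $Ze^{-C}=\exp(Y-S/2)$ is a supermartingale.

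For integers $l\ge0$ and $0\le j\le2^l$, put $h:=R2^{-l}$ and $\sigma:=\inf\{t:S_t\ge jh\}$. Apply the maximal inequality to the supermartingales associated with $\pm h^{-1/2}(Y-Y_{\cdot\wedge\sigma})$. For $b>0$ it shows that, outside an event of probability $2e^{-b-2l}$,
\[
|Y_t-Y_\sigma|\le(1+b+2l)\sqrt h\qquad\text{for all $t\ge\sigma$ with $S_t-S_\sigma\le2h$.}
\]
Outside an event of probability $O(e^{-b})$ this holds for all $l$ and $j$. Now let $s\le t$ with $S_t\le R$ and $S_t-S_s\le h$, and take $j:=\lfloor S_s/h\rfloor$. Then $\sigma\le s$ and $S_t-S_\sigma\le2h$, so $|Y_t-Y_s|\le2(1+b+2l)\sqrt h$. Taking $l$ as large as possible, or $l\to\infty$ if $S_t=S_s$, gives $\Gamma(Y)\le C(\eta,R)(1+b)$.
\end{proof}

We shall also use Doob's strategy. For $Z=\theta\cdot X$ and $a<b$, let $\sigma_1$ be the first time at which $Z\le a$. Recursively, let $\tau_j$ be the first time after $\sigma_j$ at which $Z\ge b$, and let $\sigma_{j+1}$ be the first time after $\tau_j$ at which $Z\le a$. Put
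\begin{equation}\label{eq:doob}
H^{\theta,a,b}:=\sum_j\1_{(\sigma_j,\tau_j]} .
\end{equation}
Let $\nu_{s,t}$ be the number of $j$ with $[\sigma_j,\tau_j]\subset[s,t]$. The number of upcrossings of $(a,b)$ during $[s,t]$ is $\nu_{s,t}$ or $\nu_{s,t}+1$. So the total number of crossings differs from $2\nu_{s,t}$ by at most $3$.

\begin{proof}[Proof of Theorem~\ref{thm:adm}]
Define
\[
G:=1+|X_-|+\sup_n2^{n/2}|X^{(n)}-X_-|,\qquad w_t:=\int_0^tG_s^2\dd Q_s .
\]
By \eqref{eq:fast}, $w_T<\infty$ a.s. Let $(H^k)_{k\ge1}$ be any sequence of locally bounded predictable processes with $|H^k|\le G$. We claim that a.s., for every $\eta$ and with a finite random constant,
\begin{equation}\label{eq:union}
\Big|\int_s^tH^k\dd X\Big|\lesssim k^\eta(w_t-w_s)^{1/2-\eta}\qquad\text{for all $k$ and all $s\le t$.}
\end{equation}
For the martingale part, Lemma~\ref{lem:self} and the Borel--Cantelli lemma give $\Gamma(\int H^k\dd M^i)\lesssim k^\eta$. This holds a.s.\ for all rational $\eta$ and all integers $R$, and we take $R\ge w_T$. The remaining part is at most $(|V|_T(w_t-w_s))^{1/2}$ by the Cauchy--Schwarz inequality. This proves \eqref{eq:union}.

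(A1) Apply \eqref{eq:union} to the coordinates of $2^{n/2}(X^{(n)}-X_-)$. It shows that $I^n(X^i,X^j)$ converges uniformly to $\int X^i_-\dd X^j$.

(A2) Let $l\ge0$ and $|\xi|\le2^l$. For $m\ge2l$, let $\xi_m\in2^{-m}\Z^d$ be obtained by rounding the coordinates of $\xi$ towards $0$, and put $E_m:=\exp(\ii\xi_m\cdot X^{(n\wedge m)})$. Then
\[
|E_{2l}|\le G,\qquad|E_{m+1}-E_m|\le C\,2^{l-m/2}G .
\]
For a given $m$, at most $2^{C(m+1)}$ different processes occur here as $l$, $n$ and $\xi$ vary. Normalise their real and imaginary parts to be bounded by $G$, list them in order of increasing $m$, and apply \eqref{eq:union}. For fixed $n$ the finite sums $\int E_m\dd X$ tend to $I^n(e^{\ii\xi\cdot X},X)$ as $m\to\infty$. The increment of the latter over $[s,t]$ is therefore
\[
\lesssim\sum_{m\ge2l}2^{l-m/2}2^{C\eta m}(w_t-w_s)^{1/2-\eta}\lesssim2^{2C\eta l}(w_t-w_s)^{1/2-\eta}.
\]

(A3) Each complete interval $[\sigma_j,\tau_j]\subset[s,t]$ contributes at least $b-a$ to $\int_s^tH^{\theta,a,b}\dd Z$, and there are at most two incomplete intervals. Also $b-a\le\osc(Z,[s,t])$ if there is any crossing. Hence
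\[
(b-a)\,\nc^{(a+b)/2,\,b-a}(Z,[s,t])\le2\Big|\int_s^tH^{\theta,a,b}\dd Z\Big|+7\osc(Z,[s,t]).
\]
For each integer $m$ there are polynomially many triples with $\theta\in m^{-1}\Z^d$, $|\theta|\le1$ and $a,b\in m^{-1}\Z\cap[-m,m]$. By \eqref{eq:union}, for these triples the right-hand side is $\lesssim m^\eta(w_t-w_s)^{1/2-\eta}$.

Now let $|\theta|\le1$, $\eps\le1$ and $u$ be arbitrary. There are no crossings unless $|u|\le\|X\|_\infty$. Choose $m\lesssim\eps^{-1}$ so large that $m\ge8/\eps+\|X\|_\infty$ and that rounding $\theta$ to $\theta'\in m^{-1}\Z^d$, with $|\theta'|\le1$, changes $\theta\cdot X$ by at most $\eps/8$. Choose grid points $a\in[u-3\eps/8,u-\eps/4]$ and $b\in[u+\eps/4,u+3\eps/8]$. Every crossing counted in (A3) is a crossing of $(a,b)$ by $\theta'\cdot X$, and $b-a\ge\eps/2$. This proves (A3).
\end{proof}

\subsection{Local times via interval crossings}

The next theorem shows that $L(y)$ can be read off from $y$ alone, with no reference to $X$ or to the partitions.

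\begin{theorem}\label{thm:cross}
Under \eqref{eq:fast} there is a null set outside which, for every $y\in\cC(X(\omega))$,
\[
\lim_{\eps\downarrow0}\,\sup_{t\le T}\int_\R\big|\eps\,\nc^{u,\eps}(y,[0,t])-L_t(y,u)\big|\dd u=0 .
\]
\end{theorem}

For $y=X$ this is the crossing theorem of \cite[Section~3.2]{LOPS}, which followed work of El~Karoui \cite{ElKaroui} and Lemieux \cite{Lemieux}. As in \cite{LOPS}, we apply the classical Tanaka--Meyer formula to the process truncated at two nearby levels. The additional point is an error estimate that can be summed over the pieces of an arbitrary simple path.

\begin{lemma}\label{lem:crosslin}
Almost surely, the following holds for every $A$ and $\eta$, with a finite random constant. Let $m\ge1$ be an integer, $\eps=1/m$ and $Z=\theta\cdot X$, where $\theta\in m^{-2}\Z^d$ and $|\theta|\le A$. Let $s\le t$, and put $W:=w_t-w_s$ and $\ell:=W^{1/2-\eta}+\eps$. Then
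\begin{multline*}
\big\|\eps\,\nc^{\cdot,\eps}(Z,[s,t])-\tau_{-\eps/2}\big(L_t(Z)-L_s(Z)\big)\big\|_{L^1}\\
\lesssim\eps\ell+\eps^{-\eta}(\eps W)^{1/2-\eta}\ell^{1/2}+\eps W+\sum_{s<v\le t}|\Delta X_v|\big(|\Delta X_v|\wedge\eps\big).
\end{multline*}
\end{lemma}

\begin{proof}
For a level $u$ put $a:=u-\eps/2$, $b:=u+\eps/2$, $\chi^u:=\1_{(a,b]}$ and $F(c):=a\vee(c\wedge b)$. Let $H^u:=H^{\theta,a,b}$ be given by \eqref{eq:doob}. Let $\cL^c$ be the classical local time of $Z$ at level $c$. It is continuous in time and increases only on $\{Z=c\}$, and
\[
F(Z)-F(Z_0)=\int_0^\cdot\chi^u(Z_-)\dd Z+\frac12(\cL^a-\cL^b)+\sum_{0<v\le\cdot}U^u_v,\qquad U^u_v:=\int_{Z_{v-}}^{Z_v}\big(\chi^u(c)-\chi^u(Z_{v-})\big)\dd c ;
\]
see \cite[Chapter~IV, Theorems~69 and~70]{Protter}. We use versions that are jointly measurable in the level. By Fubini's theorem, these facts then hold a.s.\ for a.e.\ $u$.

Integrate $H^u$ against this identity. Apart from countably many times, $H^u=1$ on $\{Z=a\}$ and $H^u=0$ on $\{Z=b\}$. Moreover $\int_s^tH^u\dd F(Z)=\eps\nu_{s,t}+O(\eps)$. Let $\Sigma$ be the set of $u$ for which $[a,b]$ meets the closed convex hull of $Z([s,t])$. It has length $\lesssim\ell$, and outside $\Sigma$ both this integral and the number of crossings vanish. With $Y^u:=\int H^u\chi^u(Z_-)\dd(\theta\cdot M)$ we obtain
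\[
\big|\eps\,\nc^{u,\eps}(Z,[s,t])-(\cL^a_t-\cL^a_s)\big|\lesssim\eps\1_\Sigma(u)+|Y^u_t-Y^u_s|+\int_s^t\chi^u(Z_-)\dd|V|+\sum_{s<v\le t}|U^u_v| .
\]
By Remark~\ref{rem:classical}, $\cL=L(Z)$ at a.e.\ level. Also $\int\chi^u(c)\dd u=\eps$ and $\int|\chi^u(c)-\chi^u(c')|\dd u=2(|c-c'|\wedge\eps)$. So the first, third and fourth terms integrate to the corresponding terms of the asserted bound.

For the second term, take an integer $R\ge A^2Q_T+A\|X\|_\infty+1$, so that $\Sigma\subset[-R,R]$. For each fixed $R$, Lemma~\ref{lem:self} shows that the norm of $u\mapsto\Gamma(Y^u)$ in $L^{1/\eta}([-R,R])$ has all moments bounded uniformly in $\theta$ and $m$. There are polynomially many $\theta$ for each $m$. By the Borel--Cantelli lemma this norm is a.s.\ $\lesssim m^\eta$. Furthermore,
\[
|Y^u_t-Y^u_s|\lesssim\Gamma(Y^u)\Big(\int_s^t\chi^u(Z_-)\dd Q\Big)^{1/2-\eta}\1_\Sigma(u),\qquad\int_\R\int_s^t\chi^u(Z_-)\dd Q\dd u\le\eps W .
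\]
H\"older's inequality with exponents $1/\eta$, $1/(1/2-\eta)$ and $2$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
Fix $\omega$ for which Theorem~\ref{thm:adm} and Lemma~\ref{lem:crosslin} hold, and let $y\in\cC_r(A)$. Choose $\kappa\in(0,1)$ with $r':=(1+\kappa)r<2$. Approximate $y$ within $m^{-1-\kappa}$ and round the slopes. This gives simple paths $z_m$ with slopes in $m^{-2}\Z^d$, with $N\lesssim m^{r'}$ pieces and with $\|y-z_m\|_\infty\lesssim m^{-1-\kappa}$. Like the paths $y^k$, they all lie in one $\cC_r(A')$.

Put $\eps=1/m$ and $z=z_m$. We compare $\nc^{u,\eps}(z,[0,t])$ with the sum of the crossing numbers over the pieces of $[0,t]$, which is no larger. Call a division point $s_l$ \emph{active} at $u$ if the segment joining $z_{s_l-}$ to $z_{s_l}$ meets the strip $[u-\eps/2,u+\eps/2]$. At an inactive point, $z$ is on the same side of the strip before and after the jump. So a crossing that contains no active point contains a crossing within a single piece. The difference of the two counts is thus at most twice the number of active points. After multiplication by $\eps$, its integral in $u$ is at most
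\[
2\eps\sum_l\big(|\Delta z_{s_l}|+\eps\big)\lesssim\eps N^{1/2}+\eps^2N\longrightarrow0 .
\]

On the $l$-th piece we have $\mathrm d[z]^c=\mathrm d[\theta_l\cdot X]^c$. Hence $L_t(z)$ is the sum over the pieces of the increments of $L(\theta_l\cdot X)$, translated by $a_l$. Apply Lemma~\ref{lem:crosslin} to each piece, using monotone convergence at its open end, and sum with \eqref{eq:holder}. The total error is
\[
\lesssim\eps^{1-\eta}N^{1/2+\eta}+\eps^2N+\eps^{1/2-\eta}N^{1/4+\eta}+\sum_{v\le T}|\Delta X_v|\big(|\Delta X_v|\wedge\eps\big),
\]
which tends to $0$ because $r'<2$ and $\sum_v|\Delta X_v|^2<\infty$. By Theorem~\ref{thm:LT}(iii), $L_t(z_m)\to L_t(y)$ in $L^1$, uniformly in $t$. The map $t\mapsto L_t(y)$ is continuous into $L^1$, so its range is compact and the translation by $\eps/2$ is uniformly negligible. We conclude that
\begin{equation}\label{eq:zm}
\sup_{t\le T}\big\|m^{-1}\nc^{\cdot,1/m}(z_m,[0,t])-L_t(y)\big\|_{L^1}\longrightarrow0 .
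\end{equation}

Finally let $\eps>0$ be arbitrary. Fix $c\in(0,1)$ and put $m:=\lfloor(1-c)/\eps\rfloor$ and $m':=\lceil(1+c)/\eps\rceil$. Both $z_m$ and $z_{m'}$ are within $o(\eps)$ of $y$. So for small $\eps$ and all $u$ and $t$,
\[
\nc^{u,1/m}(z_m,[0,t])\le\nc^{u,\eps}(y,[0,t])\le\nc^{u,1/m'}(z_{m'},[0,t]).
\]
By \eqref{eq:zm}, the upper limit of the quantity in the theorem is at most $2c\,\|L_T(y)\|_{L^1}$. Let $c\downarrow0$.
\end{proof}

Combining Theorems~\ref{thm:adm} and~\ref{thm:cross} with Remark~\ref{rem:rough} gives the following.

\begin{corollary}
Outside a single null set the following holds. Start from the coordinates of $X(\omega)$, arbitrary paths of finite $r$-variation with $r<2$, and arbitrary rough paths controlled by $X(\omega)$, such as solutions of rough differential equations driven by it. Let $y$ be obtained from these by finitely many linear combinations, integrations, convex functions and functions with locally H\"older gradient. Then $y$ has a quadratic variation and a local time in each of the three senses of \cite{LOPS}. The three local times coincide, and \eqref{eq:TM} holds for all $f\in W^{2,q}_{\mathrm{loc}}(\R)$, for some $q<\infty$ depending on $y$.
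\end{corollary}

\subsection{Failure at the critical exponent}

The condition $r<2$ cannot be relaxed to allow $o(\eps^{-2})$ pieces. The construction below imitates a Riesz product. Let $B$ be a real Brownian motion, and let $T=1$.

\begin{proposition}\label{prop:sharp}
There is a process $f$ with $|f_t-f_s|=o(|t-s|^{1/2})$, uniformly as $|t-s|\to0$, such that a.s.\ the path $y:=B+f$ spends almost all of its time in a set of Lebesgue measure zero.
\end{proposition}

Such an $f$ has finite $2$-variation and zero quadratic variation, and $y$ is within $\eps$ of a simple path with $o(\eps^{-2})$ pieces. Along any partitions for which $[B]_t=t$, we have $[y]_t=t$. Thus $y$ has no occupation local time.

\begin{proof}
Put $\delta_k:=1/(4\sqrt k)$ and $y^0:=B$, extended by $0$ to negative times. For integers $\xi_k\ge2^k\xi_{k-1}$ to be chosen, with $\xi_0:=1$, define
\[
f^k_t:=-\delta_k\xi_k\int_{t-\xi_k^{-2}}^t\sin(\xi_ky^{k-1}_s)\dd s,\qquad y^k:=y^{k-1}+f^k,\qquad f:=\sum_{k\ge1}f^k .
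\]
Then $|f^k_t-f^k_s|\le2\delta_k\min(\xi_k|t-s|,\xi_k^{-1})$. As $(\xi_k)$ is lacunary and $\delta_k\to0$, this gives the modulus of continuity of $f$. It also gives $\xi_k\|y-y^k\|_\infty\le2^{-k}$.

Let $U$ be uniform on $[0,2\pi]$, let $B'$ be an independent Brownian motion, and put
\[
c_k:=\E\cos\Big(U-\delta_k\int_0^1\sin(U+B'_v)\dd v\Big).
\]
Taylor's formula gives $|c_k-(1-e^{-1/2})\delta_k|\le\delta_k^2/2$. So $c_k\ge\delta_k/4$, and $s_n:=\sum_{k\le n}c_k^2\to\infty$. Consider the bounded, continuous, adapted processes
\[
\Psi^k_t:=\cos(\xi_ky^k_t)-c_k=\cos\Big(\xi_ky^{k-1}_t-\delta_k\int_0^1\sin\big(\xi_ky^{k-1}_{t-v/\xi_k^2}\big)\dd v\Big)-c_k .
\]

Fix $\xi_1,\dots,\xi_{k-1}$ and $t>0$. Let $\xi=\xi_k\to\infty$, and put $t':=t-\xi^{-3/2}$. The process $y^{k-1}-B$ is Lipschitz with a deterministic constant, so
\[
\xi y^{k-1}_s=\xi y^{k-1}_{t'}+\xi(B_s-B_{t'})+O(\xi^{-1/2}),\qquad s\in[t',t].
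\]
The variable $\xi(B_{t-\xi^{-2}}-B_{t'})$ is independent of $\mathcal F_{t'}$ and of the later increments of $B$. It is Gaussian with variance $\xi^{1/2}-1$, so its law modulo $2\pi$ tends to the uniform law in total variation. It follows that $\E[\Psi^k_t\,|\,\mathcal F_{t'}]\to0$ uniformly in $\omega$. For $j<k$ we have $\Psi^j_t-\Psi^j_{t'}\to0$ boundedly, and therefore $\E[\Psi^j_t\Psi^k_t]\to0$. We can thus choose the $\xi_k$ inductively so that $|\E\int_0^1\Psi^j_t\Psi^k_t\dd t|\le4^{-k}$ for all $j<k$.

Put $S_n(u):=s_n^{-1}\sum_{k\le n}c_k\cos(\xi_ku)$. Then $s_n(S_n(y_t)-1)=\sum_{k\le n}c_k\Psi^k_t+O(1)$, whence
\[
\E\int_0^1\big(S_n(y_t)-1\big)^2\dd t\lesssim s_n^{-1},\qquad\text{while}\qquad\int_0^{2\pi}S_n(u)^2\dd u=\pi s_n^{-1}.
\]
Pass to a subsequence along which $\sum s_n^{-1}<\infty$. Along it, $S_n(u)\to0$ for a.e.\ $u$, whereas a.s.\ $S_n(y_t)\to1$ for a.e.\ $t$.
\end{proof}

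\begin{remark}\label{rem:p}
The integrability exponent in Theorem~\ref{thm:LT} must tend to $1$ as $r\uparrow2$. Let $r\in(1,2)$ and $a_k:=2^{-k(2-r)}$. On $[a_{k+1},a_k)$, let $y$ be $B$ reset to $0$ along a grid of mesh $4^{-k}(k+1)^{-2}$, and put $y_0=y_1=0$. By L\'evy's modulus of continuity, $|y|\lesssim2^{-k}$ on $[0,a_k)$. Hence $y\in\cC_{r'}(A)$ for every $r'>r$ and a suitable $A$, and $[y]^c_t=t$. So $L_1(y)$ gives mass at least $a_k$ to an interval of length $O(2^{-k})$. By H\"older's inequality, $L_1(y)\notin L^p(\R)$ for $p>1/(r-1)$.
\end{remark}

\end{document}
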